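\documentclass[reqno,10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\EX}{\mathsf{E}}
\newcommand{\PR}{\mathsf{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nder}{\partial_n}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Couplings of SLEs with free field\\ under rough and Neumann boundary conditions}
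\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Izyurov and Kyt\"ol\"a coupled variants of SLE${}_4$ with Gaussian free fields obeying mixed boundary conditions. We treat every $\kappa>0$ and every finitely connected domain. Outside an arc around the starting point, the field may obey any combination of Dirichlet and Neumann conditions, with arbitrary distributions as data. The coupling is unique, the curve is a function of the field, and its drift is explicit. Our main result is that the curve is continuous up to and including the time when it reaches the rough part of the boundary. No regularity or sign condition on the data is needed, but the statement fails if the mean of the field may grow arbitrarily fast. The proof also shows that level lines with regulated boundary data are continuous at the continuation threshold, as conjectured by Powell and Wu.
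\end{abstract}

\section{Introduction}

Schramm-Loewner evolutions (SLE) can be found inside the Gaussian free field (GFF), as level lines when $\kappa=4$ and as flow or counterflow lines otherwise. The field is specified by a harmonic function, its mean, and a Green's function, its covariance. A curve is coupled with the field if, given an initial piece of the curve, the field is again a free field in the slit domain, with standard boundary values on the slit and the old boundary conditions elsewhere.

Izyurov and Kyt\"ol\"a \cite{IK} studied how the curve responds to the boundary conditions. Their coupling theorem concerns a stopped curve and the field on a set which the curve does not visit. They applied it in simply and doubly connected domains with piecewise constant data, and in the presence of a Neumann arc only at $\kappa=4$. We prove the following (Theorems \ref{thm: coupling} and \ref{thm: endpoint}).
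\begin{quotation}
\noindent
Let $\kappa>0$, and let the field have the standard boundary values on an arc around the starting point. On the rest of the boundary of a finitely connected domain, impose Dirichlet and Neumann conditions with any distributions as data. Then exactly one curve is coupled with the field until it approaches the rest of the boundary. This curve is a function of the field, and it almost surely converges to a single boundary point.
\end{quotation}
The difficulty lies in the last assertion. Away from the rough boundary the field is absolutely continuous with respect to a standard one, but this says nothing about the terminal time. The curve might sweep along a boundary arc at ever smaller distances, or return to the bulk infinitely often. If the mean grows too fast to have a distribution as boundary value, convergence can indeed fail almost surely.

We do not continue the curve after it has reached the rough boundary, and we do not treat fields with monodromy. We also do not determine the fastest admissible growth of the mean.

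\bigskip

Sections \ref{sec: setup} and \ref{sec: IG} fix the setup and list what we use from imaginary geometry. In Section \ref{sec: couplings} we construct the coupling, compute the driving process, work out a Neumann example and state the main theorem. Section \ref{sec: estimates} contains estimates for local sets. The main theorem is proved for $\kappa\neq4$ in Section \ref{sec: not4}, and for $\kappa=4$ in Section \ref{sec: four}. Appendix \ref{sec: divergent} constructs a divergent curve, and Appendix \ref{sec: turning} proves a lemma on winding.

\subsubsection*{Relation to other work}
For the standard field, the coupling and the fact that the field determines the curve are due to Schramm and Sheffield \cite{SS}, Dub\'edat \cite{Dub}, and Miller and Sheffield \cite{MS1}. Transferring them by absolute continuity, as we do in Theorem \ref{thm: coupling}, is a familiar device from \cite{MS1,MS4}. Level lines of the Neumann field were studied further by Qian and Werner \cite{QW}. For Dirichlet fields in multiply connected domains see \cite{ALS,ABK}.

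Continuity at the boundary is known for all $\kappa$ when the data in a simply connected domain are piecewise constant \cite{MS1}. For $\kappa=4$, Powell and Wu \cite{PW} treated regulated data satisfying inequalities which exclude a continuation threshold, and Lupu and Wu \cite{LW} treated nonnegative measures on one of the two boundary arcs. In these works the curve may bounce off the rough boundary, which Theorem \ref{thm: endpoint} does not cover. The introduction of \cite{PW} asks whether the local couplings with rough or Neumann conditions away from the starting point extend to strong ones, and conjectures continuity at the continuation threshold. Theorems \ref{thm: coupling} and \ref{thm: endpoint} answer the question up to and including the hitting time of the rough part, and Corollary \ref{cor: PW} proves the conjecture.

The main theorem is a random counterpart of MacLane's theorem \cite{Mac} that level curves of holomorphic functions of moderate growth end at points, and our use of long arcs near the boundary comes from that theory. Lemma \ref{lem: doubling} is Domar's argument \cite{Dom}. Section \ref{sec: bulk four} adapts the distinction between forced and unforced crossings of Kemppainen and Smirnov \cite{KS}. The classical estimates of Koebe, Beurling and Hall can be found in \cite{GM}.

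\subsection{Domains, curves and free fields}
\label{sec: setup}
We use the normalization of \cite{IK}. Green's functions solve $-\triangle G=\delta$, and
\[ \lambda=\sqrt{\frac{\pi}{2\kappa}},\qquad \alpha=\frac{(4-\kappa)\lambda}{2\pi}. \]
A conformal map $f$ pulls a field $\Phi$ back to $\Phi\circ f+\alpha\arg f'$. By Koebe's uniformization theorem we may take the domain $\Omega$ to be the unit disc $\bD$ with finitely many disjoint closed discs removed. Fix $x_0,x_\infty\in\partial\bD$ and an open arc $J\subset\partial\bD$ containing $x_0$ but not $x_\infty$. Put
\[ F=\overline{\bD}\setminus(\Omega\cup J),\qquad V_n=\{z\in\Omega\cup J:\dist(z,F)>1/n\}. \]

A \emph{curve} is a continuous path $\eta:[0,T)\to\Omega\cup J$ from $x_0$ which generates a chordal Loewner chain aimed at $x_\infty$. Thus there are hulls $K_t$, conformal maps $g_t:\bD\setminus K_t\to\bH$ and a continuous driving process $X$ with
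\[ \partial_tg_t=\frac{2}{g_t-X_t},\qquad g_0(x_0)=0,\quad g_0(x_\infty)=\infty. \]
We require that $\eta$ leaves $V_n$ at a time $\tau_n<T$, and that $T=\lim\tau_n$. Let $\Omega_t=\Omega\setminus K_t$. The standard boundary values are those of
\[ M^0_t=\frac{2\lambda}{\pi}\arg(g_t-X_t)-\lambda+\alpha\arg g_t'. \]

The boundary conditions are given by two objects.
\begin{itemize}
\item A finite, possibly empty, union $\sN$ of arcs and circles in $\partial\Omega\setminus J$. We write $C_t$ for the Green's function of $\Omega_t$ with Neumann conditions on $\sN$ and Dirichlet conditions elsewhere.
\item A harmonic function $M_0$ in $\Omega$ such that $M_0-M_0^0$ tends to zero on $J$.
\end{itemize}
The field $\Phi$ is Gaussian with mean $M_0$ and covariance $C_0$. Let $M_t$ be the harmonic function in $\Omega_t$ such that
\[ v_t:=M_t-M^0_t \]
tends to zero on $J\cup\eta[0,t]$, while
\[ N_t:=M_t-M_0 \]
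is bounded near $F$ and obeys there the homogeneous boundary conditions of $C_t$. We say that $\eta$ is \emph{coupled} with $\Phi$ if the following hold for every $n$.
\begin{itemize}
\item[(Loc)] For each relatively open $V\subset V_n$, the conditional law given $\Phi$ of the curve stopped on leaving $V$ depends only on $\Phi|_V$.
\item[(Mar)] For each stopping time $\sigma\le\tau_n$, conditionally on $\eta|_{[0,\sigma]}$, the field in $\Omega_\sigma$ is Gaussian with mean $M_\sigma$ and covariance $C_\sigma$.
\end{itemize}
We say that $M_0$ has \emph{moderate growth} if, for some $C$ and $p\ge2$,
\begin{equation}\label{eq: growth}
|M_0(z)|\le C\dist(z,\partial\Omega)^{-p}.
\end{equation}
This holds exactly when the boundary value of $M_0$ is a distribution, or equivalently when $M_0$ extends to a distribution on the plane.

\subsection{Input from imaginary geometry}
\label{sec: IG}
Let $\Phi^0$ be the Dirichlet field in $\bD$ with mean $M_0^0$.
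\begin{itemize}
\item[(I1)] For every $\kappa>0$, the field $\Phi^0$ determines a chordal SLE${}_\kappa$ curve $\eta$ satisfying (Loc) and (Mar) in $\bD$. Any curve coupled with $\Phi^0$ up to a stopping time agrees with $\eta$ up to that time.
\end{itemize}
See \cite{SS,Dub} and \cite[Theorems 1.1, 1.2, 2.4]{MS1}. For the second sentence, one first continues the stopped curve by the SLE of the remaining field.

Now let $\kappa\ne4$, and put $\kappa_*=\min(\kappa,16/\kappa)$ and $\lambda_*=\sqrt{\pi/(2\kappa_*)}$. Then
\begin{equation}\label{eq: gap}
0<\pi|\alpha|=(2-\kappa_*/2)\lambda_*<2\lambda_*.
\end{equation}
From each $z\in\bD$ start two flow lines $\zeta_z,\zeta_z^*$ of SLE${}_{\kappa_*}$ type with opposite angles, chosen as follows. If $\kappa<4$, then $\zeta_z$ has the angle of $\eta$. If $\kappa>4$, they are the left and right boundaries of the counterflow line aimed at $z$, which agrees with $\eta$ until $z$ enters the hull \cite[Theorem 1.13]{MS4}. They are continuous, are determined by $\Phi^0$ and satisfy (Loc) \cite[Theorems 1.1, 1.2]{MS4}. The following hold almost surely.
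\begin{itemize}
\item[(I2)] Let $A$ be $\zeta_z$ stopped on leaving a neighbourhood of $z$ compactly contained in $\bD$, and let $M_A$ be the conditional mean given this local set. Let $e$ be the $2\pi$-periodic covering map from $\bH$ onto the unbounded component of $\bC\setminus A$. Then $M_A\circ e+\alpha\arg e'$ has piecewise constant values on $\bR$, with at most two jumps per period. One is at the tip and has size $\pm2\lambda_*$.
\item[(I3)] If, in a conformal chart, two subpaths of $\eta$ with disjoint time intervals cross $[-2,2]\times(c,d)$ horizontally, then no subpath of $\zeta_z$ crosses $[-1,1]\times[c,d]$ vertically.
\item[(I4)] Call $z,z'$ \emph{$r$-close} if $\zeta_z$ merges with $\zeta_{z'}$, and $\zeta^*_z$ with $\zeta^*_{z'}$, before they leave $B(z,r)$. For every small $r$, each infinite relatively compact set of rational points contains an $r$-close pair. If $\kappa>4$ and $z,z'$ are $r$-close, then $\eta$ stays in $\overline{B(z,r)}$ between the times when they enter the hull.
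\end{itemize}
Statement (I2) spells out the flow line boundary conditions of \cite[Theorem 1.1]{MS4}. For $\kappa<4$, (I3) holds because flow lines of equal angle do not cross \cite[Theorem 1.7]{MS4}. For $\kappa>4$, the curve $\eta$ can cross $\zeta_z$ only at the time when $z$ enters the hull: before that time it follows a curve whose left boundary is $\zeta_z$, and afterwards $\zeta_z$ lies in the hull. In (I4), the four flow lines up to merging bound the part of space-filling SLE drawn between $z$ and $z'$. This curve is continuous, and for $\kappa>4$ it visits the points of $\eta$ in order \cite[Theorem 1.16 and Section 4.3]{MS4}.

\section{Couplings of SLEs and free fields}
\label{sec: couplings}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm: coupling}
For every $\kappa>0$, $\sN$ and $M_0$ there is exactly one coupling of a curve with $\Phi$. The curve is a function of the field, and this function does not depend on $\sN$ or $M_0$.
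\end{theorem}
\begin{proof}
Each of $\Phi$ and $\Phi^0|_\Omega$ is the sum of $M_0^0$, a zero boundary field in $\Omega$, and an independent harmonic function vanishing on $J$. Multiply this function by a smooth cutoff which is $1$ on $V_n$ and $0$ near $F$. The product lies in $H^1_0(\Omega)$. By the Cameron--Martin theorem, $\Phi$ and $\Phi^0$ have equivalent laws on every $V_n$.

Let $A\subset\overline{V_n}$ be an initial segment, up to a stopping time, of a path satisfying (Loc) for either field. Condition on the segment and on the field in an infinitesimal neighbourhood of it. The field off $A$ is then a centred free field vanishing on $A$, plus a harmonic function $M_A$. This is \cite[Lemma 3.9]{SS}, whose proof uses only the Markov property for deterministic sets and so allows Neumann arcs. Near $F$, the change of the mean is a conditional expectation of the corresponding change for the deterministic set $\overline{V_{n+1}}$. It is therefore bounded there and obeys the homogeneous boundary conditions.

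Condition further on the field outside $V_{n+1}$. In $V_{n+1}\setminus A$ we get a zero boundary field plus a harmonic function $H_A$, and $H_A-M_A$ tends to zero on $(A\cup J)\cap V_{n+1}$. The value $H_A(z)$ is the almost sure limit of averages of the field against smoothed harmonic measures of an exhaustion of $V_{n+1}\setminus A$. So $H_A$ is the same function of $A$ and the field on $V_{n+1}$, whichever of the two fields we use. It follows that almost sure statements about the boundary values of $M_A$ on $A$ pass from one field to the other.

Given (Loc), property (Mar) is equivalent to such a statement, namely that $H_A-M^0_\sigma$ tends to zero as one approaches the curve from $\Omega_\sigma$. Hence the function in (I1), applied to $\Phi|_{V_n}$ for each $n$, defines a coupling with $\Phi$. Conversely, take any coupling with $\Phi$. The conditional law of $\eta|_{[0,\tau_n]}$ given $\Phi|_{V_n}$, applied to $\Phi^0|_{V_n}$, is a stopped coupling with $\Phi^0$. By (I1) it is the one just constructed.
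\end{proof}

The same argument defines $\zeta_z,\zeta_z^*$ for $\Phi$ in compact subsets of $\Omega$, and shows that (I2)--(I4) hold for them.

\subsection{The driving process}
We write $\nder$ for the inward normal derivative.

\begin{proposition}\label{prop: drift}
The driving process satisfies $\ud X_t=\sqrt\kappa\,\ud B_t+D_t\,\ud t$, where
\[ D_t=\frac\pi\lambda\,\nder(v_t\circ g_t^{-1})(X_t). \]
\end{proposition}
\begin{proof}
By equivalence of laws and Girsanov's theorem, $X$ has this form for some adapted $D$. It\^o's formula shows that $M^0_t$ is the imaginary part of a holomorphic function with drift $-\frac{2\lambda}{\pi}D_t/(g_t-X_t)$. By (Mar), $M_t$ is a local martingale. So if $v_t=\im h_t$ locally, with $h_t$ holomorphic, then $h_t'$ has drift $-\frac{2\lambda}\pi D_t\,g_t'/(g_t-X_t)^2$.

Fix a crosscut $\Gamma$ with ends on $J$. Consider a time interval during which it surrounds the hull and cuts off a simply connected part of $\Omega_t$. Countably many such intervals cover all times, except the finitely many at which a hole is swallowed. Write $h_t'\,\ud z=E_t(w)\,\ud w$ with $w=g_t(z)$. Since $E_t$ is real on the segment of $\bR$ under $g_t(\Gamma)$, Cauchy's theorem gives $\im\int_\Gamma g_th_t'\,\ud z=0$. With $\Gamma$ oriented counterclockwise, the drift of this identity reads
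\[ 0=\im\int_{g_t(\Gamma)}\Big(\frac{2E_t(w)}{w-X_t}-\frac{2\lambda D_t}{\pi}\frac{w}{(w-X_t)^2}\Big)\ud w=2\pi E_t(X_t)-2\lambda D_t. \]
Finally $E_t(X_t)=\nder(v_t\circ g_t^{-1})(X_t)$.
\end{proof}

\subsection{Example: the strip with a Neumann side}
Take $\bS=\{0<\im z<\pi\}$ with $x_0=0$, $J=\bR$ and $\sN=\bR+\ii\pi$. As the mean take
\[ m(z)=\frac{2\lambda}\pi\arg\tanh\frac z4-\lambda, \]
which equals $\mp\lambda$ on $\bR_\pm$ and has zero normal derivative on $\sN$. In this example we use the chain $\partial_tg_t=\coth((g_t-X_t)/2)$, and put $f_t=g_t^{-1}$.

By reflection $f_t$ is univalent in $\{0<\im z<2\pi\}$. Bieberbach's inequality for $\xi\mapsto f_t(s+\ii\pi+4\operatorname{artanh}\xi)$ gives $|f_t''/f_t'|\le1$ on $\sN$. Let $k_t$ be the bounded harmonic function in $\bS$ which vanishes on $\bR$ and has upward derivative $f_t''/f_t'$ on $\sN$. Checking the boundary conditions gives
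\[ M_t=m(g_t-X_t)+\alpha\arg g_t'+\alpha\,k_t\circ g_t. \]
The first two terms are the imaginary part of a holomorphic function with drift
\[ -\frac{\lambda D_t}{\pi\sinh(w/2)}+\frac\alpha2\,\frac{\cosh(w/2)-1}{\sinh^2(w/2)},\qquad w=g_t-X_t. \]
The proof of Proposition \ref{prop: drift} sees only polar parts at $w=0$, and these are unchanged. Hence $D_t=\frac{4-\kappa}2\nder k_t(X_t)$. The map from the data on $\sN$ to $\nder k_t|_\bR$ has Fourier multiplier $1/\cosh\pi\xi$, that is, kernel $1/(2\pi\cosh(s/2))$. We have obtained the following.

\begin{proposition}
For every $\kappa>0$, the field in $\bS$ with mean $m$ and Neumann conditions on the upper side is coupled with the curve whose drift is
\[ D_t=\frac{4-\kappa}{4\pi}\int_\bR\frac{f_t''}{f_t'}(s+\ii\pi)\,\frac{\ud s}{\cosh((s-X_t)/2)}. \]
In particular $|D_t|\le|4-\kappa|/2$.
\end{proposition}

\begin{remark}
At $\kappa=4$ this is the dipolar SLE${}_4$ of \cite{IK}. The obstruction to $\kappa\ne4$ in \cite[Appendix A]{IK} arises when the drift is kept constant and only the mean is corrected. Here the drift depends on the whole hull.
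\end{remark}

\begin{remark}
We allow the Riemann--Hilbert conditions of \cite{IK} for the mean, but not for the covariance. With the Schwarz kernel given there, $\nder\nder C(x,x+s)$ is a multiple of $\frac{\ud}{\ud s}\big(e^{\theta s}/\sinh(s/2)\big)$. This is even in $s$ only for $\theta\in\{0,\pm\frac12\}$. So a strictly oblique Green's function is not symmetric and cannot be a covariance.
\end{remark}

\subsection{The endpoint of the curve}
\label{sec: endpoint}

\begin{theorem}\label{thm: endpoint}
Let $\kappa>0$ and $\sN$ be arbitrary, and let $M_0$ have moderate growth. Then almost surely $\eta(t)$ converges to a point of $\partial\Omega\setminus J$ as $t\uparrow T$.
\end{theorem}

We begin with two reductions. First, we may assume $\sN=\emptyset$. Indeed, $\Phi-M_0$ is a zero boundary field plus an independent harmonic function $U$. Both fields are random elements of $H^{-2}(\bC)$, so testing against radial bump functions shows that $U$ has moderate growth. By Theorem \ref{thm: coupling}, conditionally on $U$ the curve is the one coupled with the Dirichlet field of mean $M_0+U$. From now on $\sN=\emptyset$.

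Second, let $\mathcal L$ be the set of limit points of $\eta(t)$ as $t\uparrow T$. It is compact and connected, and it meets $F$. By a \emph{chart} we mean a M\"obius coordinate in which $[-2,2]\times(0,2]\subset\Omega\subset\bH$ and $x_0\notin[-2,2]$. A \emph{pass} is a subpath of $\eta$ which crosses this rectangle horizontally. Consider the event
\[ \sE=\{\eta\text{ never touches }[-2,2],\text{ and has passes of arbitrarily small maximal height}\}. \]
Suppose that $\mathcal L\subset\partial\Omega$ is not a point. Then the curve travels along some boundary arc infinitely often, at distances tending to zero. It never touches the interior of that arc, since a piece of the curve attached there would block the later journeys. So $\sE$ occurs in one of countably many charts. It therefore suffices to prove
\begin{equation}\label{eq: goals}
\PR[\mathcal L\cap\Omega\ne\emptyset]=0,\qquad\text{and}\qquad\PR[\sE]=0\text{ in each chart.}
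\end{equation}

\section{Estimates for local sets}
\label{sec: estimates}
Here $A$ is an initial segment of $\eta$ or of some $\zeta_z$. The function $N_A=M_A-M_0$ is harmonic in $\Omega\setminus A$ and vanishes on $\partial\Omega\setminus A$.

\begin{lemma}\label{lem: apriori}
We have $|N_A(z)|\le Z_A\dist(z,A\cup\partial\Omega)^{-2}$, where $\EX Z_A^2$ is bounded in terms of $\Omega$ alone. For $\kappa=4$, a single such variable $Z$ serves for all $\eta[0,t]$, $t<T$.
\end{lemma}
\begin{proof}
If $r<\dist(z,A\cup\partial\Omega)$, then $N_A(z)$ is the conditional expectation of $\Phi-M_0$ tested against a radial bump function of radius $r$. This function has $H^1$ norm at most $Cr^{-2}$. So we take for $Z_A$ a multiple of the conditional expectation of the square integrable variable $\|\Phi-M_0\|_{H^{-1}(\Omega)}$. The last claim follows from Doob's inequality and continuity in $t$.
\end{proof}

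In a chart the same bound holds on bounded sets, with another constant.

\begin{lemma}\label{lem: doubling}
Let $Q$ be a bounded domain and $Q'\subset Q$ compact. Let $E\subset Q$ be relatively closed, with every component reaching $\partial Q$. Suppose that $s\ge0$ is continuous and subharmonic in $Q$, vanishes on $E$, and satisfies $s\le Z\dist(\cdot,E\cup\partial Q)^{-p}$. Then on $Q'$ we have $s\le CZ\min(1,\dist(\cdot,E)^{1/2})$, with $C=C(Q,Q',p)$.
\end{lemma}
\begin{proof}
By Beurling's estimate there is an absolute $c_0$ with this property: if $\dist(z,E)\le\rho$ and $\overline{B(z,c_0\rho)}\subset Q$, then $s\ge2s(z)$ somewhere in that closed ball. Suppose $s(z_0)>CZ$ with $z_0\in Q'$. We find successively points $z_k$ with $s(z_k)>2^kCZ$ and $|z_{k+1}-z_k|\le c_0(2^kC)^{-1/p}$. For large $C$ they stay in a compact subset of $Q$, which contradicts continuity. Thus $s\le CZ$ on $Q'$. Apply this to a larger compact set and use Beurling's estimate once more.
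\end{proof}

The next two lemmas concern the flux of the conditional mean through the boundary.

\begin{lemma}\label{lem: flux}
In a chart, let $\psi:[-1,1]\to[0,1]$ be measurable. When $A\cap[-1,1]=\emptyset$, put
\[ Y_A=\int\psi\,\nder N_A\,\ud x,\qquad\Lambda_A=\int\frac{\psi(x)\,\ud x}{\min(1,\dist(x,A))}. \]
There is an absolute $c>0$ such that, for all $\delta,K>0$,
\[ \PR\big[A\cap[-1,1]=\emptyset,\ |Y_A|\ge\delta\Lambda_A+K\big]\le2e^{-c\delta K}. \]
\end{lemma}
\begin{proof}
Let $G$ and $G_A$ be the Green's functions of $\Omega$ and $\Omega\setminus A$, and let $\mu$ be the measure $y^{-1}\psi(x)\,\ud x$ placed at height $y$. The variable $\exp(\theta\langle\Phi-M_0,\mu\rangle-\frac12\theta^2G(\mu,\mu))$ has mean one. If $A$ misses $\supp\mu$, its conditional expectation is
\[ \exp\big(\theta\langle N_A,\mu\rangle-\tfrac12\theta^2(G-G_A)(\mu,\mu)\big). \]
Comparison with $\bH$ gives $G\mu\le1$. So $(G-G_A)\mu$ is at most the harmonic measure of $A$, which at $x+\ii y$ is at most $Cy/\min(1,\dist(x,A))$. Hence $(G-G_A)(\mu,\mu)\le C\Lambda_A$. As $y\to0$, Fatou's lemma gives $\EX[\exp(\theta Y_A-C\theta^2\Lambda_A);\,A\cap[-1,1]=\emptyset]\le1$. Take $\theta=\pm\delta/C$.
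\end{proof}

Flux is conformally invariant. On a rough boundary we compute it after straightening the boundary.

\begin{lemma}\label{lem: bracket}
Let $\kappa=4$ and let $\sigma<T$ be a stopping time. Let $\psi$ be a continuous function on the prime ends of $\Omega_\sigma$, determined by $\eta|_{[0,\sigma]}$ and vanishing near the tip, whose harmonic extension $\Psi$ has finite energy. Until the curve reaches $\supp\psi$,
\[ Y_t=\int_{\partial\Omega_\sigma}\psi\,\nder(M_t-M_\sigma),\qquad t\ge\sigma, \]
is a continuous local martingale with bracket $\int|\nabla\Psi_t|^2$. Here $\Psi_t$ equals $\Psi$ on $\eta[\sigma,t]$, vanishes on $\partial\Omega_\sigma$ and is harmonic elsewhere. In particular, the conditional probability that $Y$ stays below $a$ until its bracket reaches $b$ is at most $a/\sqrt b$.
\end{lemma}
\begin{proof}
By (Mar), the $M_t(z)$ are continuous local martingales whose cross variations after time $\sigma$ are $C_\sigma-C_t$. These are the two basic conditions of \cite{IK}. Both $M_t-M_\sigma$ and $C_\sigma-C_t$ extend by reflection across $\supp\psi$, so we may differentiate there. Since $C_\sigma-C_t$ is the harmonic extension of $C_\sigma$ from $\eta[\sigma,t]$, the bracket is $\iint\psi\psi\,\nder\nder(C_\sigma-C_t)=\int\psi\,\nder\Psi_t$. By Green's formula this equals $\int\nabla\Psi_t\cdot\nabla(\Psi_t-\Psi)=\int|\nabla\Psi_t|^2$. The last claim is the reflection principle for Brownian motion.
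\end{proof}

\subsubsection*{Quadrilaterals}
Let $A$ be a continuum in a chart which misses $[-2,2]$ and meets the vertical lines over $a<b$ below height $1$. Join $a$ and $b$ to $A$ by vertical segments, stopped at their first points on $A$. Together with $[a,b]$ they form a crosscut of a component of $\widehat\bC\setminus A$. Let $Q_-$ be the side of the crosscut adjacent to $[a,b]$ from above. It is a simply connected quadrilateral, whose \emph{fourth side} is an open arc of prime ends on $A$.

If $A\subset[-1,1]\times(0,1)$, define $Q_+$ in the same way below $[a,b]+\ii$, using downward segments. For disjoint closed intervals all these quadrilaterals are disjoint, since each crosscut lies outside the other quadrilaterals. So their fourth sides are disjoint too.

\section{The endpoint for $\kappa\ne4$}
\label{sec: not4}

\subsection{No limit points in the domain}
If $\mathcal L$ meets $\Omega$, then $\eta$ crosses some small annulus in $\Omega$ infinitely often. Let $r$ be a tenth of its width.

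For $\kappa<4$ the crossings are disjoint arcs, and they bound infinitely many pairwise disjoint closed sectors. Pick a rational point $z_k$ inside each sector, within $r$ of the middle circle. As $\zeta_{z_k}$ does not cross $\eta$, it stays in its sector until it leaves the annulus. So no two of these points are $r$-close, contrary to (I4).

For $\kappa>4$, in any time interval the hull absorbs open sets arbitrarily near the part of the curve then drawn. Pick a rational $z_k$ within $r$ of the middle circle which is absorbed during the $2k$-th crossing. Between the absorption times of any two of these points, the curve makes a full crossing. This again contradicts (I4).

\subsection{A trapped flow line}
Suppose that $\PR[\sE]=p_0>0$. The low passes of $\eta$ are hidden from the bulk by the earlier ones, so we replace them by a flow line which is visible from both sides.

Given $\eps>0$, choose $0<\eps''<\eps'<\eps$ so that, with probability at least $p_0/2$, there are two passes at heights in $(\eps',\eps)$ and two at heights in $(\eps'',\eps')$, all with disjoint time intervals. Let $A$ be $\zeta_{\ii\eps'}$ stopped on leaving $(-1,1)\times(\eps'',\eps)$. By (I3), it leaves through a vertical side with probability at least $p_0/2$.

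Fix three disjoint closed intervals in $(0,1)$ and three in $(-1,0)$. On the event above, $A$ runs over three of them. For at least one of these, say $[a,b]$, the fourth sides of $Q_+$ and $Q_-$ contain neither of the two jump points in (I2). Let
\[ f_\pm:(0,L_\pm)\times(0,1)\to Q_\pm \]
be the conformal maps respecting corners, where $f_+$ takes the top side to $[a,b]+\ii$ and $f_-$ takes the bottom side to $[a,b]$. Choose $\arg f_\pm'=0$ on these sides. By (I2),
\[ W_\pm=M_A\circ f_\pm+\alpha\arg f_\pm' \]
has a constant boundary value $a_\pm$ on the side mapped to $A$. In Appendix \ref{sec: turning} we show that
\begin{equation}\label{eq: mismatch}
a_--a_+\in\{\pm\pi\alpha\}+\{0,\pm2\lambda_*\}.
\end{equation}
By \eqref{eq: gap}, $|a_--a_+|\ge\delta_0$ for some $\delta_0=\delta_0(\kappa)>0$. We will show that $a_+$ must match the boundary value of $M_0$, and that $a_-$ then produces too much flux.

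For each of the six intervals fix $\psi=\varphi^2$, where $\varphi\not\equiv0$ is smooth, takes values in $[0,1]$ and is supported inside the interval. By Lemmas \ref{lem: apriori} and \ref{lem: flux} there is $K$, independent of $\eps$, such that
\begin{equation}\label{eq: good}
Z_A\le K,\qquad|Y_A|\le\frac{\delta_0}{32}\Lambda_A+K\quad\text{for all six }\psi,
\end{equation}
with probability at least $1-p_0/4$. Moreover $N_A\to0$ in probability as $\eps\to0$, locally uniformly in $\Omega$. Indeed, $N_A$ is a conditional expectation of the corresponding function for the set $[-2,2]\times[0,2\eps]$, whose variance tends to zero.

We can therefore choose a sequence $\eps\to0$ and one realization of $A$ for each $\eps$, such that \eqref{eq: good} holds, $N_A\to0$ locally uniformly, and the same interval $[a,b]$ always serves. The rest of the argument is deterministic. By \eqref{eq: growth} and \eqref{eq: good},
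\begin{equation}\label{eq: MA}
|M_A|\le C\dist(\cdot,\partial Q_\pm)^{-p}\quad\text{in }Q_\pm.
\end{equation}
We will use the following fact twice.
\begin{itemize}
\item[($*$)] If $h$ is holomorphic in a disc centred on $\bR$ and $|h(w)|\le B|\im w|^{-q}$, then $|h|\le CB$ on each compact subset, with $C$ independent of $h$ and $B$.
\end{itemize}
This is the sub-mean value inequality for $\log|h|$, as $\log|\im w|$ is integrable.

\subsection{The upper side}
Write $f=f_+$. The harmonic function $\im f(w)-\im w$ vanishes on the top side, has limit values in $[0,\eps]$ on the bottom side, and has zero normal derivative on the vertical sides. So it lies in $[0,\eps]$. Reflecting in the three straight sides, we see that $f'\to1$ uniformly away from the bottom. Hence $L_+\to b-a$, and $W_+(w)\to M_0(a+w)$ locally uniformly.

Let $\re w$ range over a compact subset of $(0,b-a)$, with $\im w<1/2$. Koebe's distortion theorem and \eqref{eq: MA} give $|\nabla W_+(w)|\le C(\im w)^{-q}$ for some $q$, uniformly in $\eps$. Since $W_+$ is constant on the bottom side, $\partial_wW_+$ extends holomorphically across it, with the reflected bound. By ($*$) the gradient is bounded, so that $|W_+(w)-a_+|\le C\im w$ uniformly in $\eps$.

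It follows that $a_+$ converges to a number $\ell$, and that $M_0$ has the constant boundary value $\ell$ on $(a,b)$. In particular $M_0$ is smooth up to this interval.

\subsection{The lower side}
Now write $f=f_-$, $L=L_-$ and $\delta=a_--\ell$. For small $\eps$, the number $\delta$ is bounded and $|\delta|\ge\delta_0/2$. The maximum principle gives $\im f(w)\le\eps\im w$, so $0<f'(s)\le\eps$ for $0<s<L$. The harmonic function
\[ R(w)=W_-(w)-\ell-\delta\im w \]
vanishes on both horizontal sides. Put $S(s)=\max_{\re w=s}|\nabla R(w)|$. We claim that for small $\eps$,
\begin{equation}\label{eq: small}
S(s)\le\delta_0/4\quad\text{whenever }f(s)\in\supp\psi.
\end{equation}

Let $2\le s\le L-2$ and $|\re w-s|\le1$. Koebe's theorem and \eqref{eq: MA} give
\[ |\nabla R(w)|\le Cf'(s)^{-p}\big(\im w\,(1-\im w)\big)^{-q}. \]
Reflection and ($*$) improve this to $S(s)\le Cf'(s)^{-p}$. Also, $\partial_wR$ extends to a series $\sum_{k\ne0}c_ke^{k\pi w}$. Estimating its coefficients on the lines $\re w=s\pm1$ yields
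\[ S(s)\le\tfrac12\max\big(S(s-1),S(s+1)\big). \]
If \eqref{eq: small} fails at $s_0$, we thus find points $s_k$ with $|s_{k+1}-s_k|=1$ and $S(s_k)\ge2^k\delta_0/4$, for as long as they stay in $[2,L-2]$. They satisfy $f'(s_k)\le\min(\eps,C2^{-k/p})$. By Koebe's theorem,
\[ \sum_k|f(s_{k+1})-f(s_k)|\le C\sum_kf'(s_k)=O(\eps\log(1/\eps)). \]
So $f(s_k)$ stays in a fixed compact subset of $(a,b)$. As $f'\le\eps$, the points $s_k$ never leave $[2,L-2]$. But $S$ is bounded there. This proves \eqref{eq: small}.

Let $g=f^{-1}$, so that $g'\ge1/\eps$ on $(a,b)$. Differentiating the definition of $R$ gives
\[ \nder M_A(x)=\big(\delta+\nder R(g(x))\big)g'(x)+\alpha(\log g')'(x). \]
Put $\Lambda=\int\psi g'\,\ud x$, which tends to infinity. Integration by parts and the Cauchy--Schwarz inequality give
\[ \Big|\int\psi\,(\log g')'\Big|\le2\int|\varphi'|\varphi\log g'\le4\int|\varphi'|\varphi\sqrt{g'}\le C\sqrt\Lambda. \]
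Since $\int\psi\,\nder M_0$ is a fixed number, \eqref{eq: small} implies
\[ |Y_A|\ge\frac{\delta_0}4\Lambda-C\sqrt\Lambda-C. \]
Koebe's one-quarter theorem, applied to the reflected map $f$, gives $\dist(x,A)\ge1/(4g'(x))$. So $\Lambda_A\le4\Lambda$, and \eqref{eq: good} gives $|Y_A|\le\delta_0\Lambda/8+K$. This is a contradiction for small $\eps$. Hence $\PR[\sE]=0$, and Theorem \ref{thm: endpoint} is proved for $\kappa\ne4$.

\section{The endpoint for $\kappa=4$}
\label{sec: four}
There are no interior flow lines now. On the other hand $\eta$ is simple, $|M_t^0|\le\lambda$, and $M_t$ has the boundary values $\lambda$ and $-\lambda$ on the left and right sides of the curve. We extend $v_t$ by zero to the curve, so that $|v_t|$ is continuous and subharmonic in $\Omega$. Note that
\begin{equation}\label{eq: v}
|v_t|\le|M_0|+\lambda+|N_t|.
\end{equation}

\subsection{No limit points in the domain}
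\label{sec: bulk four}
Fix a closed disc $B\subset\Omega$. By \eqref{eq: v} and Lemmas \ref{lem: apriori} and \ref{lem: doubling}, the variable $v^*=\sup_{t<T}\sup_B|v_t|$ is finite. Fix $K\ge1$ and two adjacent concentric open annuli $A_1,A_2\subset B$, each with ratio of radii $e^m$. Let $\mathcal B$ be the event that $v^*\le K$ and that $\eta$ crosses both annuli infinitely often. We show that $\PR[\mathcal B]=0$ if $m\ge m(K)$. A countable union over $B$, $K$ and the annuli then gives the first part of \eqref{eq: goals}.

Let $\sigma$ be a stopping time by which $\eta$ has crossed $A_j$, and with $\eta(\sigma)\notin A_j$. Let $\Sigma$ be a component of $A_j\cap\Omega_\sigma$. Its \emph{walls} are its prime ends inside $A_j$. Call $\Sigma$ \emph{pure} if they all lie on the same side of the curve, and \emph{mixed} otherwise. Let $\theta$ be the radial harmonic function mapping $A_j$ onto $(0,1)$, and put $e(\Sigma)=\int_\Sigma|\nabla\theta|^2$. These numbers sum to at most $2\pi/m$. We claim that for pure $\Sigma$ and large $m$,
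\begin{equation}\label{eq: pure}
\PR\big[v^*\le K,\ \eta[\sigma,T)\text{ crosses }A_j\text{ inside }\Sigma\ \big|\ \eta|_{[0,\sigma]}\big]\le CK\,e(\Sigma).
\end{equation}

Say the walls carry the value $+\lambda$. Fix a smooth $\varphi:(0,1)\to[0,1]$ with compact support, equal to $1$ on $[1/3,2/3]$. Apply Lemma \ref{lem: bracket} with $\psi=\varphi(\theta)$ on the walls and $\psi=0$ elsewhere. Let $q$ be the harmonic measure of $\partial A_j$ in $\Sigma$. If $v^*\le K$, the maximum principle gives $M_t-\lambda\le Kq$ and $M_\sigma-\lambda\ge-(K+2\lambda)q$ in $\Sigma$. By Green's formula,
\[ Y_t\le CK\int\psi\,\nder q=CK\int_\Sigma q\,\varphi''(\theta)|\nabla\theta|^2\le C'K\,e(\Sigma). \]
Consider the ring with ratio of radii $2$ in the middle of $A_j$. For large $m$, Beurling's estimate gives $\Psi\ge1/2$ on its intersection with $\Sigma$. After a crossing, on each circle of this ring $\Psi_t$ takes both the value $0$ and a value at least $1/2$. Its energy then exceeds an absolute constant, and \eqref{eq: pure} follows.

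Now take $\sigma=\tau_n$, on the event that both annuli have been crossed. A mixed component $\Sigma$ of either annulus contains a crosscut of $\bD\setminus K_\sigma$ which separates the tip from $x_\infty$. Exactly one of the circular crosscuts bounding $\Sigma$ separates $\Sigma$ from $x_\infty$. Call it the \emph{exit} of $\Sigma$. The mixed components are linearly ordered, and the curve cannot enter one before it has hit the exits of all earlier ones. When it first hits the exit of $\Sigma$, its tip can be joined to $x_\infty$ without meeting $\Sigma$. So at that time all remaining parts of $\Sigma$ are pure.

Apply \eqref{eq: pure} to each pure component at time $\tau_n$, and to the parts of each mixed component when its exit is hit. Outside an event of conditional probability at most $CK/m$, either $v^*>K$, or every later crossing takes place in a mixed component before its exit is hit.

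In the latter case, note that only finitely many components join the two circles of their annulus, since $\eta[0,\tau_n]$ makes finitely many crossings. Those whose exit is hit are crossed finitely often. Of the others, at most one is ever entered, and it lies in only one of the annuli. So $\mathcal B$ does not occur.

Thus for large $m$ we have, on $\mathcal B$, that $\PR[\mathcal B\,|\,\eta|_{[0,\tau_n]}]\le1/2$ for all large $n$. L\'evy's zero-one law gives $\PR[\mathcal B]=0$.

\subsection{No low passes}

\begin{lemma}\label{lem: onesided}
In a chart, let $B^+\subset\Omega$ be a half-disc centred at $\xi\in\bR$, away from $x_0$. Suppose that $M_0\ge\lambda-C_1\im z$ in $B^+$, or that $-M_0$ satisfies this bound. Then the probability that $\eta$ comes within $\eps$ of $\xi$ before touching the diameter of $B^+$ tends to zero with $\eps$, uniformly over such $M_0$.
\end{lemma}
\begin{proof}
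Consider the first case. The function $(N_t-C_1\im z)^+$, extended by zero to the curve and the lower half-disc, is subharmonic. By Lemmas \ref{lem: apriori} and \ref{lem: doubling} it is at most $CZ$ near $\xi$, and hence at most $CZ\im z$ in a smaller half-disc. Apply Lemma \ref{lem: bracket} with $\sigma=0$ and a smooth bump function $\psi$ supported there and equal to $1$ near $\xi$. Then $Y_t\le C(1+Z)$.

If the curve comes within $\eps$ of $\xi$, then $\Psi_t$ varies by at least $1/2$ on every semicircle around $\xi$ with radius between $\eps$ and a constant. The bracket is then at least $c\log(1/\eps)$. So the probability is at most $\PR[Z>K]+C(1+K)/\sqrt{\log(1/\eps)}$, for any $K$.
\end{proof}

Suppose that $\PR[\sE]=p_0>0$. We derive a contradiction in three steps.

\subsubsection*{The mean is bounded}
Suppose that $\eta[0,t]$ contains a pass $\gamma$. In the square $(-2,2)^2$, let $s=|v_t|$ above $\gamma$ and $s=0$ elsewhere. Let $E$ consist of the curve and everything below $\gamma$. By \eqref{eq: growth}, \eqref{eq: v} and Lemmas \ref{lem: apriori} and \ref{lem: doubling}, we have $|M_t|\le C(1+Z)$ in the part of $[-7/4,7/4]^2$ above $\gamma$. The constant does not depend on $\gamma$.

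Fix $z\in[-3/2,3/2]\times(0,1/4]$, and let $\rho$ be the uniform probability density on $B(z,\frac12\im z)$. The curve has zero area, so
\[ M_0(z)=\int M_{\tau_n}\rho-\int N_{\tau_n}\rho. \]
Up to time $\tau_n$ the martingales $N_t(w)$ are bounded, with cross variations at most $C_0(w,w')$. Hence $\EX(\int N_{\tau_n}\rho)^2\le C_0(\rho,\rho)\le C$, uniformly in $z$ and $n$. For large $n$, with probability at least $p_0/2$ there is a pass below $\supp\rho$ before time $\tau_n$. On part of this event, both $Z$ and $|\int N_{\tau_n}\rho|$ are at most a constant depending only on $p_0$ and the chart. So $M_0$ is bounded on $[-3/2,3/2]\times(0,1/4]$, say by $C_2$.

Lemma \ref{lem: doubling}, applied to $(|N_t|-\lambda-C_2)^+$ extended by zero, now shows that on $\sE$,
\begin{equation}\label{eq: Nbound}
|N_t|\le C(1+Z)\quad\text{in }[-1,1]\times(0,1/8],\text{ for all }t<T.
\end{equation}

\subsubsection*{Choice of test functions}
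Let $\ell\in L^\infty(-1,1)$ be the boundary value of $M_0$. If $\ell=\lambda$ almost everywhere on an interval, then $M_0$ is smooth up to that interval, and Lemma \ref{lem: onesided} contradicts $p_0>0$. The same holds for $-\lambda$.

Fix three disjoint closed intervals in $(-1,1)$. For each of them and each $\varsigma\in\{\pm\lambda\}$, the set $\{\ell\ne\varsigma\}$ thus has positive measure in the interval. By Egorov's theorem we can choose a compact set $P$ of positive measure inside the interval, with two properties:
\begin{itemize}
\item on $P$, the function $\varsigma-\ell$ has constant sign and modulus at least some $\delta_0>0$;
\item $r^{-1}\int_{x-r}^{x+r}|\ell-\ell(x)|\to0$ as $r\to0$, uniformly in $x\in P$.
\end{itemize}
Let $\rho_0<1/8$ be smaller than the distance from each of these six sets to the ends of its interval.

\subsubsection*{The flux}
Given $\eps$, choose $n$ so that with probability at least $p_0/2$, the event $\sE$ occurs and $A=\eta[0,\tau_n]$ contains a pass of height less than $\eps$. The simple arc $A$ has two ends. So for one of the three intervals, the fourth side of $Q_-$ lies on a single side of $A$. Let $\varsigma$ be the boundary value there, and $P$ the corresponding set.

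Fix $x\in P$ and put $r=\dist(x,A)\le\eps$. Run a Brownian motion from a point $z$ near $x$ until it hits $A$ or leaves $B(x,\rho_0)\cap\bH$. Let $\beta$ be its final position and $\omega(z)=\PR_z[\beta\in A]$. The motion stays in $Q_-$, so
\[ N_A(z)=(\varsigma-\ell(x))\,\omega(z)+\EX_z[\ell(x)-M_0(\beta);\,\beta\in A]+\EX_z[N_A(\beta);\,|\beta-x|=\rho_0]. \]
We estimate the normal derivatives of the three terms at $x$.

The set $A$ crosses the half-annulus with radii $r$ and $\rho_0$, so Hall's lemma gives $\omega(x+\ii r/2)\ge c$. Hence $\nder\omega(x)\ge c/r$.

The second term is dominated by $\EX_z[|M_0(\beta)-\ell(x)|;\,\beta\in A]$. This is a nonnegative harmonic function in $B(x,r)\cap\bH$ which vanishes on the diameter. It is at most the least harmonic majorant of $|M_0-\ell(x)|$ in $B(x,\rho_0)\cap\bH$. At $x+\ii r/2$ this majorant is $o(1)$ as $\eps\to0$, uniformly in $x\in P$. So the second term contributes $o(1/r)$.

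By \eqref{eq: Nbound}, the third term contributes $O(1+Z)$.

Take $\psi=\mathbf 1_P$. We have shown that for small $\eps$, with probability at least $p_0/4$, one of six fixed test functions satisfies
\[ |Y_A|\ge c\,\delta_0\Lambda_A\qquad\text{and}\qquad\Lambda_A\ge|P|/\eps. \]
By Lemma \ref{lem: flux}, the probability of this tends to zero with $\eps$. Hence $\PR[\sE]=0$, and the proof of Theorem \ref{thm: endpoint} is complete.

\subsection{The continuation threshold}
A function on $\partial\bD$ is \emph{regulated} if it has finite one-sided limits everywhere. With our signs, the condition of Powell and Wu on boundary data $b$ is that, for some $c>0$,
\begin{equation}\label{eq: PW}
b\ge-\lambda+c\ \text{ on the left arc from $x_0$ to $x_\infty$},\qquad b\le\lambda-c\ \text{ on the right arc}.
\end{equation}
For regulated $b$ satisfying \eqref{eq: PW}, the field determines a level line, which is a continuous simple curve from $x_0$ to $x_\infty$ \cite[Theorems 1.2, 1.3]{PW}.

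\begin{corollary}\label{cor: PW}
Let $\kappa=4$ and let $b$ be any regulated function. Let $F$ consist of $x_\infty$ and the boundary points having no neighbourhood in which \eqref{eq: PW} holds, and assume $x_0\notin F$. Then the level line from $x_0$ exists as a continuous curve up to and including the first time it reaches $F$.
\end{corollary}
\begin{proof}
Change $b$ within distance $1/(2n)$ of $F$ so that \eqref{eq: PW} holds. As in Theorem \ref{thm: coupling}, with the result of \cite{PW} in place of (I1), absolute continuity defines the level line until it comes within $1/n$ of $F$, consistently in $n$. This curve may touch the boundary. However, it is simple and local and has zero area. Its conditional mean $M_t$ is bounded, is continuous in $t$, and has the values $\pm\lambda$ on the two sides of the curve. The reduction to \eqref{eq: goals} and the arguments of this section use nothing more, if $M_t^0$ is taken to be the harmonic function with these values on the curve and zero on $\partial\bD$.
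\end{proof}

\appendix

\section{A divergent curve}
\label{sec: divergent}

\begin{proposition}
Let $\kappa=4$, $\Omega=\bD$ and $\sN=\emptyset$, and let $F$ be an arc with $x_\infty$ in its interior. There is a mean $M_0$ for which, almost surely, $\eta(t)$ has no limit as $t\uparrow T$.
\end{proposition}
\begin{proof}
Cover $F$ by the relative interiors of two proper closed subarcs $F_\pm$, where $F_\pm$ contains the endpoint of $F$ near which $M_0^0=\pm\lambda$. For large $n$, with $\pm=(-1)^n$, let $\Gamma_n$ be the set of points of $\overline\bD$ at distance $2^{-n}$ from $F$ whose nearest point lies in $F_\pm$. It is an arc meeting $\partial\bD$ at one point $\xi_n\in J$. A path in $\bD$ converging to a point of $F$ meets infinitely many $\Gamma_n$. So by the Borel--Cantelli lemma it suffices to arrange $\PR[\eta\text{ meets }\Gamma_n]\le2^{1-n}$.

Let $O_n$ be a thin closed Jordan neighbourhood of the union of $\Gamma_n$ and its reflection in $\partial\bD$. We take these sets symmetric, disjoint and locally finite in $\widehat\bC\setminus F$. For any numbers $k_n$, Arakelian's theorem \cite{Gai} gives a harmonic function $u$ in $\widehat\bC\setminus F$ with
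\[ \big|u(z)-(-1)^nk_n\log(1/|z|)\big|\le1\quad\text{on }O_n. \]
We may replace $u$ by its odd part under the reflection, so that $u=0$ on $J$. Put $M_0=M_0^0+u$. The constants below depend on $n$, but not on any of the numbers $k_j$.

If $k_n$ is large, then $(-1)^nM_0\ge\lambda$ in a fixed neighbourhood of $\xi_n$ in $\bD$. By Lemma \ref{lem: onesided}, there is a smaller fixed neighbourhood which $\eta$ enters with probability at most $2^{-n}$.

Near the rest $\Gamma'$ of $\Gamma_n$ we have $ck_n\le|M_0|\le Ck_n$. If $\eta$ meets $\Gamma'$, then at some time $t$ some $z\in\Gamma'$ is at a prescribed small distance $\delta$ from $\eta[0,t]$. Lemmas \ref{lem: apriori} and \ref{lem: doubling} give
\[ ck_n\le|M_0(z)|\le\lambda+|v_t(z)|+|N_t(z)|\le\lambda+C(k_n+Z)\delta^{1/2}+Z\delta^{-2}. \]
Choose $\delta$ with $C\delta^{1/2}\le c/2$. For large $k_n$ the inequality forces $Z\ge c'k_n$, which has probability at most $2^{-n}$ once $k_n$ is large enough.
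\end{proof}

\section{Winding between the two sides of a flow line}
\label{sec: turning}
We prove \eqref{eq: mismatch}. Normalize the covering map of (I2) so that $e(w)\sim c\exp(-\ii w)$ as $\im w\to\infty$, with $c>0$. Then $\arg e'(w)=-\re w+\mathrm{const}+o(1)$ in this limit.

Let $\Gamma_\pm$ be the image under $f_\pm$ of a vertical segment crossing the rectangle, oriented away from $A$ and prolonged by a vertical ray to $\pm\ii\infty$. These are disjoint simple $C^1$ curves from $A$ to infinity. Choose lifts $h_\pm=e^{-1}\circ f_\pm$, and define $\arg h_\pm'=\arg f_\pm'-(\arg e')\circ h_\pm$. The map $h_\pm$ takes the side corresponding to $A$ into $\bR$ and extends across it by reflection. So the lift of $\Gamma_\pm$ is a simple curve in $\bH$ which leaves $\bR$ at a right angle. At infinity its tangent becomes vertical and its real part tends to some $s_\pm\equiv\mp\pi/2\pmod{2\pi}$. By the theorem of turning tangents, its total turning is zero.

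The tangent angle of the lift is $\pm\pi/2+\arg h_\pm'$ along the segment. Since $\arg f_\pm'=0$ where the ray begins, it continues as $\pm\pi/2-\arg e'$ along the ray. Equating its values at the two ends shows that $\arg h_\pm'=s_\pm+\mathrm{const}$ at the starting point, with the same constant for both signs. Let $c_\pm$ be the value of $M_A\circ e+\alpha\arg e'$ at the starting point of the lift. Then
\[ a_--a_+=c_--c_++\alpha(s_--s_+). \]

The lifts of $\Gamma_+$ and $\Gamma_-$ are disjoint and alternate. Fix a lift of $\Gamma_+$. Its two neighbours have $s_--s_+=\pm\pi$, and the two intervals of $\bR$ between the three starting points make up one period. One of these intervals contains no jump other than, possibly, the one at the tip. For the corresponding neighbour $c_--c_+\in\{0,\pm2\lambda_*\}$, which proves \eqref{eq: mismatch}.

\begin{thebibliography}{ABK24}

\bibitem[ABK24]{ABK}
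T.~Alberts, S.-S.~Byun and N.-G.~Kang, \textsl{Conformal field theory of Gaussian free fields in a multiply connected domain}, arXiv:2407.08220.

\bibitem[ALS20]{ALS}
J.~Aru, T.~Lupu and A.~Sep\'ulveda, \textsl{First passage sets of the 2D continuum Gaussian free field}, Probab. Theory Related Fields \textbf{176}, 1303--1355 (2020).

\bibitem[Dom57]{Dom}
Y.~Domar, \textsl{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. \textbf{3}, 429--440 (1957).

\bibitem[Dub09]{Dub}
J.~Dub\'edat, \textsl{SLE and the free field: partition functions and couplings}, J. Amer. Math. Soc. \textbf{22}, 995--1054 (2009).

\bibitem[Gai87]{Gai}
D.~Gaier, \textsl{Lectures on complex approximation}, Birkh\"auser, 1987.

\bibitem[GM05]{GM}
J.~Garnett and D.~Marshall, \textsl{Harmonic measure}, Cambridge University Press, 2005.

\bibitem[IK10]{IK}
K.~Izyurov and K.~Kyt\"ol\"a, \textsl{Hadamard's formula and couplings of SLEs with free field}, arXiv:1006.1853 (the version cited here); Probab. Theory Related Fields \textbf{155}, 35--69 (2013).

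\bibitem[KS17]{KS}
A.~Kemppainen and S.~Smirnov, \textsl{Random curves, scaling limits and Loewner evolutions}, Ann. Probab. \textbf{45}, 698--779 (2017).

\bibitem[LW21]{LW}
T.~Lupu and H.~Wu, \textsl{A level line of the Gaussian free field with measure-valued boundary conditions}, arXiv:2106.15169.

\bibitem[Mac63]{Mac}
G.~R.~MacLane, \textsl{Asymptotic values of holomorphic functions}, Rice Univ. Studies \textbf{49} (1963).

\bibitem[MS16]{MS1}
J.~Miller and S.~Sheffield, \textsl{Imaginary geometry I: interacting SLEs}, Probab. Theory Related Fields \textbf{164}, 553--705 (2016).

\bibitem[MS17]{MS4}
J.~Miller and S.~Sheffield, \textsl{Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees}, Probab. Theory Related Fields \textbf{169}, 729--869 (2017).

\bibitem[PW17]{PW}
E.~Powell and H.~Wu, \textsl{Level lines of the Gaussian free field with general boundary data}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53}, 2229--2259 (2017), arXiv:1509.02462.

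\bibitem[QW18]{QW}
W.~Qian and W.~Werner, \textsl{Coupling the Gaussian free fields with free and with zero boundary conditions via common level lines}, Comm. Math. Phys. \textbf{361}, 53--80 (2018).

\bibitem[SS13]{SS}
O.~Schramm and S.~Sheffield, \textsl{A contour line of the continuum Gaussian free field}, Probab. Theory Related Fields \textbf{157}, 47--80 (2013).

\end{thebibliography}
\end{document}
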